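\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ab}{\mathcal{A}b}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem*{Main}{Theorem~\ref{main}}
\numberwithin{equation}{section}

\title[Universality of the Equivariant Lefschetz Invariant]
{A Short Proof of the Universality of the Functorial Equivariant
Lefschetz Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weber's theorem that $K_0$ of twisted
endomorphisms of finite free $\Z\Pi(G,X)$-modules yields the universal
functorial equivariant Lefschetz invariant. The universal property
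follows from a single comparison between a bouquet of discs and a pair
of $G$-CW-complexes whose relative cells all have the same dimension.
\end{abstract}

\maketitle

\section*{Introduction}

The Lefschetz number of a self-map of a finite CW-complex is additive
and homotopy invariant, and so are many of its refinements.
L\"uck~\cite{Lueck99} showed that one refinement determines all the
others. It is the class of the chain map on the universal cover in a
Grothendieck group of twisted endomorphisms of free modules.

Weber~\cite{Weber} extended this to proper actions of discrete
groups~$G$. For an equivariant self-map $f$ of a finite proper
$G$-CW-complex $X$ she defined an abelian group $U_G(X,f)$ and an
element $u_G(X,f)$ in it. Our purpose is to give a simpler proof of her
main theorem. The terms are explained in Section~\ref{geom}.

\begin{Thm}[{\cite[Theorem~0.1]{Weber}}]\label{main}
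The pair $(U,u)$ is a functorial equivariant Lefschetz invariant. For
every such invariant $(\Theta,\theta)$ there is exactly one family of
natural transformations $\tau_G\colon U_G\to\Theta_G$ taking $u_G$ to
$\theta_G$, and this family commutes with induction.
\end{Thm}

The proof in \cite[Section~3]{Weber}, the only one known to us, follows
\cite[Section~4]{Lueck99} and refers to it for details. An algebraic
endomorphism is realized on a retractive space $Y$ over $X$ and on its
fibrewise cone $C_XY$. Independence of choices, additivity, independence
of the dimension, naturality and the value on $u_G$ are then handled by
separate arguments. The skeleta of $X$ have to be converted into
retractive spaces, and the lowest two have to be suspended fibrewise.

We replace these constructions by one lemma. Attach a bouquet of
$n$-discs to $X$ to obtain a space $D\simeq X$, and let $S$ be the union
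of $X$ and the boundary spheres. Up to homotopy, a map out of $(D,S)$
which is prescribed on $X$ is just a list of elements of relative
homotopy groups. Hence $(D,S)$ can be compared directly with \emph{any}
pair $(B,A)$ whose relative cells have dimension $n$, whether or not $B$
retracts onto $A$ (Lemma~\ref{compare}). Independence of choices,
additivity and naturality are special cases of this comparison. So is
the vanishing of the error $\theta_G-\tau_Gu_G$ on such pairs. The error
is itself a Lefschetz invariant and changes sign under product with
$(I,\partial I)$, which disposes of all lower dimensions at once.
Compatibility with induction is a consequence of uniqueness.

Several ingredients are due to L\"uck and Weber. Our pair $(D,S)$ is
their $(C_XY,Y)$ for a bouquet of spheres $Y$, the bijection
\eqref{free} is an elementary variant of \cite[Lemma~4.2]{Lueck99} and
\cite[Lemma~3.2]{Weber}, and the formula for $\tau_G$ and the uniqueness
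argument are theirs. Lemma~\ref{alg} and Proposition~\ref{exists} are
also theirs; we include proofs along the usual lines. Reduction to cells
of one dimension is familiar from axiomatic descriptions of Lefschetz
numbers \cite{AB,LL}, and Bondarko~\cite[Section~5]{Bondarko} has a
triangulated analogue for $K_0$ of endomorphisms. Recent computations of
the universal invariant can be found in~\cite{Kucuk}. No result of these
papers is used below. We rely only on textbook homotopy theory and on
the foundations of $G$-CW-complexes in~\cite{Lueck89}.

The proof for cellular maps, the setting of \cite[Section~2]{Weber}, is
complete at the end of Section~\ref{univ}. The last section supplies the
extension to all continuous maps. The sections are:

1. The Algebraic Invariant

2. The Geometric Invariant

3. The Universal Property

4. Non-Cellular Maps

\section{The Algebraic Invariant}\label{algebra}

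Let $\Gamma$ be a small category. By a \emph{$\Z\Gamma$-module} we mean
a functor $M\colon\Gamma^{\mathrm{op}}\to\Ab$. Elements $v_i\in M(x_i)$
form a \emph{basis} if they induce an isomorphism
$\bigoplus_i\Z\Mor(-,x_i)\to M$. A module is \emph{finite free} if it
has a finite basis. A chain complex is finite free if it is bounded and
consists of finite free modules.

For a functor $L\colon\Gamma\to\Gamma'$, an \emph{$L$-linear map} from
$M$ to a $\Z\Gamma'$-module $M'$ is a natural transformation
$M\to M'\circ L$. Such maps compose in the obvious way. By the Yoneda
lemma they are determined by their values on a basis, and these values
can be prescribed freely.

We call an $L$-linear map out of a free module $M$ a \emph{base change}
if it takes a basis to a basis. Equivalently, every $L$-linear map out
of $M$ factors uniquely through it. So the choice of basis does not
matter, and $M$ has a base change $\eta\colon M\to L_*M$ which is unique
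up to isomorphism. The module $L_*M$ is the usual induced module.

\begin{Def}
Let $\phi$ be an endofunctor of $\Gamma$. The abelian group
$U(\Gamma,\phi)$ is generated by the isomorphism classes $[a]$ of
$\phi$-linear endomorphisms $a\colon M\to M$ of finite free modules.
There is a relation $[a]=[a']+[a'']$ for every exact sequence
$0\to M'\to M\to M''\to0$ of finite free modules commuting with $a'$,
$a$, $a''$. For a $\phi$-linear endomorphism $a$ of a finite free chain
complex, put $\chi(a)=\sum_p(-1)^p[a_p]$.
\end{Def}

If $L\phi=\psi L$, there is a unique $\psi$-linear endomorphism $L_*a$
of $L_*M$ with $(L_*a)\eta=\eta a$. Short exact sequences of free
modules split, so this defines a homomorphism
$L_*\colon U(\Gamma,\phi)\to U(\Gamma',\psi)$, functorially in $L$.
Suppose that $L$ is an equivalence of categories. Then base changes are
bijective at every object, and every free $\Z\Gamma'$-module has a basis
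at objects of the form $Lx$. Hence $L_*$ is an isomorphism, with inverse
given by $M'\mapsto M'\circ L$.

\begin{Lem}\label{alg}
Let $a$ and $a'$ be $\phi$-linear endomorphisms of finite free chain
complexes $C$ and $C'$. If $c\colon C\to C'$ is a homology isomorphism
and $ca$ is chain homotopic to $a'c$, then $\chi(a)=\chi(a')$.
\end{Lem}

\begin{proof}
The mapping cone $E$ of $c$ has a triangular endomorphism $b$, with $a'$
and $a$ on the diagonal and the homotopy in the corner. Thus
$\chi(b)=\chi(a')-\chi(a)$. Since $E$ is acyclic, its cycles fit into
$b$-invariant exact sequences $0\to Z_p\to E_p\to Z_{p-1}\to0$. By
induction on $p$ these split as sequences of modules, and there is a
finite free $F$ such that all $Z_p\oplus F$ are finite free. Put
$z_p=[b|_{Z_p}\oplus0_F]-[0_F]$. Adding $F$ to both ends of each sequence
and $F\oplus F$ to the middle gives $[b_p]=z_p+z_{p-1}$. Hence
$\chi(b)=0$.
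\end{proof}

\section{The Geometric Invariant}\label{geom}

Throughout, $G$ is a discrete group, maps and homotopies are
equivariant, and a \emph{complex} is a finite proper $G$-CW-complex.
The objects of the category $\E_G$ are the complexes $X$ with an
endomorphism $f$, which we often omit from the notation. A
\emph{morphism} $h\colon(X,f)\to(Y,g)$ is a map with $hf=gh$. It is an
\emph{equivalence} if the underlying map is a $G$-homotopy equivalence.
Until Section~\ref{cont}, endomorphisms and morphisms are cellular.

\begin{Def}[{\cite[Definition~2.3]{Weber}}]
A \emph{Lefschetz invariant for $G$} consists of a functor
$\Theta\colon\E_G\to\Ab$, written $h\mapsto h_*$ on morphisms, and
elements $\theta(X)\in\Theta(X)$, subject to the following axioms.
\begin{itemize}
\item[(L1)] If $X$ is the $G$-pushout of morphisms
$X_1\leftarrow X_0\to X_2$, the second of which is a $G$-cofibration,
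with structure morphisms $j_\nu\colon X_\nu\to X$, then
$\theta(X)=j_{1*}\theta(X_1)+j_{2*}\theta(X_2)-j_{0*}\theta(X_0)$.
\item[(L2)] The two ends of a morphism $(X\times I,f\times\id)\to(Y,g)$
induce the same homomorphism $\Theta(X)\to\Theta(Y)$.
\item[(L3)] If $h\colon X\to Y$ is an equivalence, then $h_*$ is
bijective and $h_*\theta(X)=\theta(Y)$.
\item[(L4)] $\theta(\emptyset)=0$.
\end{itemize}
A \emph{functorial equivariant Lefschetz invariant} consists of a
Lefschetz invariant $(\Theta_G,\theta_G)$ for each $G$ and, for each
inclusion $\alpha\colon G\to K$, a natural transformation
$\alpha_*\colon\Theta_G\to\Theta_K\circ\ind_\alpha$ taking $\theta_G(X)$
to $\theta_K(\ind_\alpha X)$. Here $\ind_\alpha X=K\times_GX$. A family
$(\tau_G)$ \emph{commutes with induction} if
$\tau_K\alpha_*=\alpha_*\tau_G$ for all such $\alpha$.
\end{Def}

We use two standard theorems on $G$-CW-complexes
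\cite[Section~2]{Lueck89}. By \emph{cellular approximation}, a map of
pairs which is cellular on a subcomplex can be deformed to a cellular
map of pairs, keeping that subcomplex fixed. By the \emph{equivariant
Whitehead theorem}, a map which is a homotopy equivalence on every fixed
set is a $G$-homotopy equivalence.

The \emph{fundamental category} $\Pi(X)=\Pi(G,X)$ has as objects the
maps $x\colon G/H\to X$, which we also regard as points of $X^H$. A
morphism from $x$ to $y\colon G/H'\to X$ is a map
$\sigma\colon G/H\to G/H'$ together with a homotopy class of paths in
$X^H$ from $y\sigma$ to $x$. A map $h$ induces a functor $\Pi(h)$, and we
say \emph{$h$-linear} for $\Pi(h)$-linear.

Assign to $x$ the cellular chain complex of the universal cover of the
component of $X^H$ containing $x$. This defines a finite free
$\Z\Pi(X)$-chain complex $C(X)$ with a basis given by the equivariant
cells of $X$. A cellular map $h$ induces an $h$-linear chain map $C(h)$,
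functorially in $h$. See \cite[8.15, 8.37 and 9.18]{Lueck89}.

\begin{Def}[{\cite[Definition~2.1]{Weber}}]
Put $U_G(X,f)=U(\Pi(X),\Pi(f))$ and $u_G(X,f)=\chi(C(f))$. A morphism $h$
acts by $h_*=\Pi(h)_*$.
\end{Def}

\begin{Prop}\label{exists}
$(U,u)$ is a functorial equivariant Lefschetz invariant.
\end{Prop}

\begin{proof}
If $h\colon X\to Y$ is an equivalence, then $\Pi(h)$ is an equivalence
of categories and $C(X)\to C(Y)\circ\Pi(h)$ is a homology isomorphism.
So (L3) follows from Section~\ref{algebra}. It implies (L2), since both
inclusions $X\to X\times I$ are right inverse to the projection. Axiom
(L4) is clear.

For (L1), let $T$ be the double mapping cylinder of
$X_1\leftarrow X_0\to X_2$. Its halves $T_1$ and $T_2$ meet in $X_0$, and
the projections $T\to X$ and $T_\nu\to X_\nu$ are equivalences. After
base change to $\Pi(T)$, the sequence
\[
0\to C(T_1\cap T_2)\to C(T_1)\oplus C(T_2)\to C(T)\to0
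\]
is exact, as one sees on the cellular bases. With (L3) this gives (L1).

For an inclusion $\alpha\colon G\to K$, let $\alpha_*$ be induced by the
functor $\ind_\alpha\colon\Pi(G,X)\to\Pi(K,\ind_\alpha X)$, which is
natural in $X$. The equivariant cells of $X$ and $\ind_\alpha X$
correspond, so the natural map $C(X)\to C(\ind_\alpha X)$ is a base
change. Hence $\alpha_*u_G(X)=u_K(\ind_\alpha X)$.
\end{proof}

Now fix $G$ and drop it from the notation. Let $(\Theta,\theta)$ be a
Lefschetz invariant. A \emph{pair} $(B,A)$ is an object $B$ of $\E_G$
with a subcomplex $A$ that is mapped to itself. We suppress
homomorphisms induced by inclusions and put
\[
\theta(B,A)=\theta(B)-\theta(A)\in\Theta(B).
\]

\begin{Lem}\label{rules}
\begin{enumerate}
\item[(a)] Let $e\colon(B',A')\to(B,A)$ be a morphism of pairs which is
an equivalence on both terms, or which exhibits $B$ as the pushout
$A\cup_{A'}B'$. Then $e_*\theta(B',A')=\theta(B,A)$.
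\item[(b)] The projection $B\times I\to B$ takes
$\theta(B\times I,\,B\times\partial I\cup A\times I)$ to $-\theta(B,A)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) restates (L3) and (L1). By the same axioms, the element in (b)
projects to
$\theta(B)-\bigl(2\theta(B)+\theta(A)-2\theta(A)\bigr)$.
\end{proof}

Call $(B,A)$ an \emph{$n$-layer} if all cells of $B\setminus A$ have
dimension $n$. For $n\geq3$, the groups $\pi_n(B^H,A^H,x)$ form a
$\Z\Pi(A)$-module $\pi_n(B,A)$. We write $r_\#$ for the map on these
modules induced by a continuous map of pairs~$r$. The next lemma is
classical.

\begin{Lem}\label{layers}
Let $n\geq3$ and let $(B,A)$ be an $n$-layer with endomorphism $g$.
\begin{enumerate}
\item[(a)] The characteristic maps of the equivariant cells of
$B\setminus A$ form a basis of $\pi_n(B,A)$.
\item[(b)] $u(B,A)=(-1)^n[g_\#]$ in $U(B)$.
\item[(c)] Let $r\colon(B',A')\to(B,A)$ be a continuous map of
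$n$-layers, not required to commute with the endomorphisms. If
$A'\to A$ is a $G$-homotopy equivalence and $r_\#$ is a base change,
then $B'\to B$ is a $G$-homotopy equivalence.
\end{enumerate}
\end{Lem}

\begin{proof}
As $n\geq3$, each inclusion $A^H\subseteq B^H$ is bijective on $\pi_0$
and $\pi_1$. So the universal covers at $x\in A^H$ form an
$(n-1)$-connected pair $(\widetilde B,\widetilde A)$ of simply connected
spaces. Its homology is concentrated in degree $n$, where it is the
relative cellular chain group. The relative Hurewicz theorem
\cite[Theorem~4.32]{Hatcher} gives natural isomorphisms
\[
\pi_n(B^H,A^H,x)\cong\pi_n(\widetilde B,\widetilde A)
\cong H_n(\widetilde B,\widetilde A).
\]
Thus the equivalence $\Pi(A)\to\Pi(B)$ identifies $\pi_n(B,A)$, placed in
degree $n$, with $C(B)/C(A)$. This proves (a) and (b).

In (c), the map $r^H$ is bijective on $\pi_0$ and $\pi_1$, and $r_\#$ is
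bijective at every object. By the five lemma, each lift
$\widetilde{B'}\to\widetilde B$ is a homology isomorphism of simply
connected CW-complexes, hence a homotopy equivalence
\cite[Corollary~4.33]{Hatcher}. So every $r^H$ is a homotopy equivalence,
and the equivariant Whitehead theorem applies.
\end{proof}

\section{The Universal Property}\label{univ}

In view of Proposition~\ref{exists}, the following remains to be shown.

\begin{Main}[universal property]
Let $(\Theta,\theta)$ be a functorial equivariant Lefschetz invariant.
For each $G$ there is a unique natural transformation
$\tau_G\colon U_G\to\Theta_G$ with $\tau_Gu_G=\theta_G$, and the family
$(\tau_G)$ commutes with induction.
\end{Main}

Fix $G$, an integer $n\geq3$, an object $(X,f)$, and an $f$-linear
endomorphism $a$ of a finite free $\Z\Pi(X)$-module $M$.

\begin{Def}
An $n$-layer $(B,A)$ with endomorphism $g$ \emph{realizes $a$ along} a
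morphism $h\colon X\to A$ if there is an $h$-linear base change
$\kappa\colon M\to\pi_n(B,A)$ with $g_\#\kappa=\kappa a$.
\end{Def}

We first construct one realization. Choose a basis $v_i\in M(x_i)$ with
$x_i\colon G/H_i\to X$. After moving $x_i$ along a path in $X^{H_i}$, we
may assume that it lies in the $0$-skeleton. Give $D^n$ the cell
structure $*\subset S^{n-1}\subset D^n$ and put
\[
D=X\cup\coprod_iG/H_i\times D^n,\qquad
S=X\cup\coprod_iG/H_i\times S^{n-1},
\]
where $G/H_i\times\{*\}$ is glued to $X$ by $x_i$. These are finite
proper complexes, and the inclusion $j\colon X\to D$ is a $G$-homotopy
equivalence. Sending $v_i$ to the $i$-th disc defines a base change
$\kappa_0\colon M\to\pi_n(D,S)$, by Lemma~\ref{layers}(a).

For any $n$-layer $(B,A)$ and any map $h\colon X\to A$, the rule
$k\mapsto k_\#\kappa_0$ is a bijection
\begin{equation}\label{free}
\left\{\begin{array}{c}
\text{maps $(D,S)\to(B,A)$ extending $h$,}\\
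\text{up to homotopy of pairs rel $X$}
\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}
\text{$h$-linear maps}\\ M\to\pi_n(B,A)
\end{array}\right\}.
\end{equation}
Indeed, both sides are $\prod_i\pi_n(B^{H_i},A^{H_i},hx_i)$, the left
side by the definition of relative homotopy groups. In particular, $f$
extends to a cellular endomorphism $d$ of $(D,S)$ with
$d_\#\kappa_0=\kappa_0a$. With this endomorphism, $(D,S)$ realizes $a$
along the inclusion. We call it a \emph{disc model} of $a$.

\begin{Lem}\label{compare}
Let $(D,S)$ be a disc model of $a$. If $(B,A)$ realizes $a$ along $h$,
then
\[
\theta(B,A)=h_*j_*^{-1}\theta(D,S)\quad\text{in }\Theta(B).
\]
\end{Lem}

\begin{proof}
By \eqref{free}, $h$ extends to a cellular map $k\colon(D,S)\to(B,A)$
with $k_\#\kappa_0=\kappa$. The maps $kd$ and $gk$ agree on $X$, and
\[
(kd)_\#\kappa_0=\kappa a=g_\#\kappa=(gk)_\#\kappa_0.
\]
By \eqref{free} again, there is a cellular homotopy of pairs $F$ from
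$kd$ to $gk$ which is stationary on $X$.

Let $Z$ be the mapping cylinder of $k$ relative to $X$. That is, attach
$D\times I$ to $B$ along $D\times\{1\}\cup X\times I$ by
$(z,s)\mapsto k(z)$. Extend $g$ to $Z$ by
\[
(z,s)\longmapsto
\begin{cases}
(d(z),2s)&\text{if }s\leq1/2,\\
F(z,2s-1)&\text{if }s\geq1/2.
\end{cases}
\]
This is a well-defined cellular endomorphism. It preserves the
subcomplexes
\[
N=A\cup(S\times I)\qquad\text{and}\qquad W=N\cup(D\times\{0\}).
\]
With $e(z)=(z,0)$ we obtain morphisms of pairs
\[
(D,S)\xrightarrow{\ e\ }(W,N)\hookrightarrow(Z,N)\hookleftarrow(B,A).
\]

Lemma~\ref{rules}(a) applies to all three. The first is a pushout. The
third is an equivalence on both terms, with homotopy inverse the
cylinder projection $r\colon(Z,N)\to(B,A)$. For the second, note that
$re=k$. So $r$ takes the characteristic maps of the $n$-layer $(W,N)$ to
the basis $(\kappa v_i)$ of $\pi_n(B,A)$. By Lemma~\ref{layers}(c),
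$r|_W$ is a $G$-homotopy equivalence, and hence so is $W\subseteq Z$.

Therefore $\theta(B,A)=e_*\theta(D,S)$ in $\Theta(Z)$. Since $ej=h$ as
morphisms into $Z$, and since $\Theta(B)\to\Theta(Z)$ is bijective, the
claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\textbf{Step 1:} We construct a natural transformation
$\tau_n\colon U\to\Theta$ for each $n\geq3$. Choose a disc model of $a$
and put $t(a)=j_*^{-1}\theta(D,S)\in\Theta(X)$. Lemma~\ref{compare} says
that
\begin{equation}\label{key}
\theta(B,A)=h_*t(a)\quad\text{whenever $(B,A)$ realizes $a$ along $h$.}
\end{equation}

Let $h\colon X\to Y$ be a morphism. Any disc model of an endomorphism
$b\cong h_*a$ realizes $a$ along $h$ followed by the inclusion. So
\eqref{key} gives $t(b)=h_*t(a)$, whichever models are chosen. The case
$h=\id$ shows that $t(a)$ depends only on the isomorphism class of $a$,
and the general case shows that $t$ is natural.

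Let $0\to M'\to M\to M''\to0$ be an exact sequence of finite free
modules with endomorphisms $a'$, $a$, $a''$. Extend a basis of $M'$ to
$M$ by lifting a basis of $M''$. The endomorphism $d$ is chosen one disc
at a time, so a disc model $(D',S')$ of $a'$ extends to a disc model
$(D,S)$ of $a$. By Lemma~\ref{layers}(a), the layer $(S\cup D',S)$
realizes $a'$ and the layer $(D,S\cup D')$ realizes $a''$, both along the
inclusion of $X$. Thus \eqref{key} turns the identity
\[
\theta(D,S)=\theta(S\cup D',S)+\theta(D,S\cup D')
\]
into $t(a)=t(a')+t(a'')$. We may therefore define
$\tau_n[a]=(-1)^nt(a)$.

\textbf{Step 2:} We show that $\tau_nu=\theta$. Put
$\delta_n=\theta-\tau_nu$. Since $\tau_n$ is natural,
$(\Theta,\delta_n)$ is a Lefschetz invariant. An $n$-layer $(B,A)$ with
endomorphism $g$ realizes $g_\#$ along $\id_A$. So \eqref{key} and
Lemma~\ref{layers}(b) give
\[
\theta(B,A)=(-1)^n\tau_n[g_\#]=\tau_nu(B,A),
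\]
that is, $\delta_n$ vanishes on $n$-layers. The product of a $p$-layer
with $(I,\partial I)$ is a $(p+1)$-layer. By Lemma~\ref{rules}(b) and
descending induction, $\delta_n$ vanishes on all $p$-layers with
$0\leq p\leq n$.

Let $(D,S)$ be a disc model of $a$ with discs of dimension $3$. By
Lemma~\ref{layers}(b),
\begin{equation}\label{generate}
[a]=-j_*^{-1}u(D,S).
\end{equation}
Since $\delta_n(D,S)=0$, it follows that
$\tau_n[a]=-j_*^{-1}\theta(D,S)=\tau_3[a]$. So $\tau=\tau_n$ and
$\delta=\delta_n$ do not depend on $n$, and $\delta$ vanishes on layers
of every dimension. Filtering $X$ by its skeleta $X^{(p)}$ and using
(L4), we get
\[
\delta(X)=\sum_{p\geq0}\delta\bigl(X^{(p)},X^{(p-1)}\bigr)=0.
\]

\textbf{Step 3:} We prove uniqueness and compatibility with induction.
Let $\Xi\colon\E_G\to\Ab$ be any functor taking equivalences to
isomorphisms. By \eqref{generate}, a natural transformation $U_G\to\Xi$
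is determined by its values on the elements $u_G(Y,g)$. For
$\Xi=\Theta_G$ this shows that $\tau_G=\tau$ is unique. For
$\Xi=\Theta_K\circ\ind_\alpha$ it shows that
$\tau_K\alpha_*=\alpha_*\tau_G$, because both sides take $u_G(Y)$ to
$\theta_K(\ind_\alpha Y)$.
\end{proof}

\section{Non-Cellular Maps}\label{cont}

Weber remarks that the endomorphism need not be cellular. We now enlarge
$\E_G$ by admitting all continuous equivariant maps, both as
endomorphisms and as morphisms. The definition of $U$ is unchanged.

\begin{Prop}\label{singular}
The function $u$ extends so that $(U,u)$ is a functorial equivariant
Lefschetz invariant on the enlarged categories and
Lemma~\ref{layers}(b) remains true.
\end{Prop}

\begin{proof}
Let $E$ be a bounded below chain complex of free modules which is chain
homotopy equivalent to a finite free one. For a $\phi$-linear
endomorphism $b$ of $E$, define $\chi(b)$ by transporting $b$ to the
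finite free complex. By Lemma~\ref{alg} this is independent of choices.
It is compatible with base change. It is also invariant under homology
isomorphisms of such complexes that commute with the endomorphisms, as
these are chain homotopy equivalences.

To see that $\chi$ is additive, let $0\to E'\to E\to E''\to0$ be a
$b$-invariant exact sequence of such complexes. Choose equivalences
$P'\to E'$ and $Q\to E$ with $P'$ and $Q$ finite free. The map $P'\to E$
factors through $Q$ up to homotopy; let $P$ be the mapping cylinder of
$P'\to Q$. We obtain a map $c\colon(P,P')\to(E,E')$ which is a homology
isomorphism on both terms, hence also on the quotients. Choose a
$\phi$-linear endomorphism $a$ of $P'$ and a homotopy $ca\simeq bc$ with
values in $E'$. Both extend over $P$, because $P/P'$ is finite free and
$c$ is a homology isomorphism. The extensions pass to the quotients, and
additivity follows.

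Now let $C^s(X)$ be defined like $C(X)$, but with singular chains. It is
free on the $G$-orbits of singular simplices of $X$ and functorial in
all maps. It is chain homotopy equivalent to $C(X)$, and the equivalence
is natural up to homotopy in cellular maps \cite[Section~13]{Lueck89}.
So $u(X,f)=\chi(C^s(f))$ extends the earlier definition.

The proof of Proposition~\ref{exists} applies with $C^s$ in place of
$C$; no cell structure on $T$ is needed. For (L1), enlarge $T_1$ and
$T_2$ by open collars in the cylinder, and replace $C^s(T)$ by the
subcomplex of simplices lying in $T_1$ or $T_2$, which has the same
homology. Finally, for an $n$-layer with $n\geq3$, the complex
$C^s(B)/C^s(A)$ has homology only in degree $n$, where it is the finite
free module $\pi_n(B,A)$. It is therefore equivalent to this module
placed in degree $n$, which gives Lemma~\ref{layers}(b).
\end{proof}

\begin{Thm}
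Theorem~\ref{main} holds for the enlarged categories.
\end{Thm}

\begin{proof}
First admit arbitrary endomorphisms but only cellular morphisms. In
Section~\ref{univ} we no longer ask $d$ and $F$ to be cellular. Steps~1
and~2 then apply unchanged, except for the filtration by skeleta. They
give homomorphisms $\tau=\tau_n$ which are natural for cellular
morphisms, with $\delta(X,f)=0$ for cellular $f$. For any $f$, choose a
homotopy $f_s$ from $f$ to a cellular map $f_1$, and give $X\times I$ the
endomorphism $(x,s)\mapsto(f_s(x),s)$. The inclusions of $(X,f)$ and
$(X,f_1)$ are cellular equivalences, so $\delta(X,f)=0$.

Next let $h\colon X\to Y$ be an arbitrary morphism, and choose $n\geq3$
with $n\geq\dim Y+2$. The proof of naturality in Step~1 uses
Lemma~\ref{compare} only when $(B,A)$ is a disc model over $Y$. In that
case any extension $k$ of $h$ satisfies
\[
k(X)\subseteq B^{(n-2)},\qquad k(S)\subseteq B^{(n-1)},\qquad
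k(D)\subseteq B^{(n)}.
\]
So $Z$ is a complex with subcomplexes $N$ and $W$ even though $k$ need
not be cellular, and the proof of the lemma applies. Hence $\tau=\tau_n$
is natural for $h$. Step~3 is unchanged.
\end{proof}

\end{document}
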